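\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tN}{\widetilde{N}}
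\newcommand{\sq}{\mathrm{Sq}}
\newcommand{\TW}{\mathrm{TW}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of the Goresky--Pardon conjecture]
{Steenrod squares on prisms and a short proof of the Goresky--Pardon conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chataur, Saralegi-Aranguren and Tanr\'e,
conjectured by Goresky and Pardon: the square $\sq^i$ sends intersection cohomology
of perversity $\ov p$ to intersection cohomology of perversity $\min(2\ov p,\ov p+i)$.

The proof rests on one inequality for the perverse degree of a cochain operation.
It yields the squares for all filtered face sets and all loose perversities, with the
Cartan and Adem relations in the smaller perversities. It also applies to an iterated
Godement resolution. This gives the conjecture for Goresky's squares on any topological
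pseudomanifold, without comparing singular cochains with sheaves.
\end{abstract}

\maketitle

The intersection cohomology of a pseudomanifold $X$, due to M.~Goresky and
R.~MacPherson \cite{GM1,GM2}, depends on a perversity $\ov p$, and perversities add
under products. Accordingly, the Steenrod squares that Goresky constructed on Deligne's
sheaf \cite{Gor} go from perversity $\ov p$ to perversity $2\ov p$. M.~Goresky and
W.~Pardon \cite[Conjecture~7.5]{GP} conjectured that $\sq^i$ lifts to the perversity
$$\cL(\ov p,i)=\min(2\ov p,\ \ov p+i).$$

This was proved by D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e in \cite{CST}.
They work with the blown-up cochains of a filtered face set. They show that two
degree properties of $\mathrm{cup}_i$-products, which they call niceness, pass to tensor
products, and they deduce a bound on the perverse degree of the cocycle representing
$\sq^i$. To reach Goresky's squares, they sheafify the blown-up cochains and check
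Deligne's axioms, by means of a small simplices theorem, a softness argument and the
cone formula.

In Theorem~\ref{thm:squares}, we prove their main theorem, for any filtered face set and
any loose perversity. All the control of perversities comes from a single inequality,
Proposition~\ref{prop:estimate}. This inequality bounds the cocycles, and it also bounds the
primitives which make the squares well defined and which witness the Cartan and Adem
relations. Thus these relations hold in the smaller perversities themselves.

In Theorem~\ref{thm:deligne}, we deduce the conjecture in its original form. Deligne's
sheaf, when built with Godement resolutions, is already a complex of the kind treated in
Theorem~\ref{thm:squares}. None of the three tools just listed is needed, nor the local
structure of $X$.

The reason for the bound $\ov p+i$ can be given at once. In both settings, cochains live on
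prisms $\Delta^{b_0}\times\cdots\times\Delta^{b_n}$. For a given codimension $\ell$, call the
last $\ell$ factors vertical and the others horizontal. The perverse degree of a cochain is
the largest vertical dimension on which it is nonzero, along the relevant part of the
boundary. So a cochain of degree $r$ has perverse degree at most $p$ exactly when it
vanishes there on the prisms of horizontal dimension less than $r-p$. \emph{These prisms form a
subcomplex}, hence the result of any natural multilinear operation on the cochain vanishes
on them too. If the degree has gone up by $i$, the new perverse degree is at most $p+i$.

Several ingredients are borrowed. The blown-up complex comes from \cite{CSTmem}, and its
$\mathrm{cup}_i$-products are those of \cite{CST}, built on the operad action of C.~Berger and
B.~Fresse \cite{BF}. Counting changes of order, as we do below, is the idea behind the
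complexity filtrations of \cite{BF,MS}. Filtration bounds like the two extreme cases of our
inequality are classical for Steenrod operations in spectral sequences
\cite{Araki,Singer}. Godement resolutions were used by D.~Chataur and J.~Cirici \cite{CC} to
put an $E_\infty$-structure on Deligne's sheaf and to recover Goresky's squares. For the
Cartan formula we follow A.~Medina-Mardones \cite{MM}. For the Adem relation we follow
Adem's argument, in the simplicial form of \cite{BMM}, and we extract the coefficients as
S.~Bullett and I.~Macdonald do \cite{BM}. What we add to these two arguments is the control
of the homotopies.

\tableofcontents

Section~\ref{sec:prisms} presents the cochain complexes and their perverse degree. The
inequality is proved in Section~\ref{sec:operations} and applied to the squares in
Section~\ref{sec:squares}. Section~\ref{sec:deligne} treats Deligne's sheaf. We do not return
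to the examples and the topological invariance studied in the last sections of \cite{CST}.

Coefficients are always in $\F$. We write $N_*$ and $N^*$ for normalized chains and cochains,
and $|x|$ for the degree of a homogeneous cochain $x$.

%%%%%%%%%%%%%%%%%%%%
\section{Prisms and perverse degree}\label{sec:prisms}

In this section, we isolate the structure shared by blown-up cochains and by Deligne's sheaf.

Fix an integer $n\geq 0$. The \emph{prism} of type $\bb=(b_0,\dots,b_n)\in\N^{n+1}$ is
$\Delta^{\bb}=\Delta^{b_0}\times\cdots\times\Delta^{b_n}$. Its faces are the products
$F=F_0\times\cdots\times F_n$ of nonempty faces. Since vertices are ordered, each face is
canonically a prism. The complex
$N^*(\Delta^{\bb})=N^*(\Delta^{b_0})\otimes\cdots\otimes N^*(\Delta^{b_n})$
consists of the functions on the set of faces.

\begin{definition}\label{def:prismalgebra}
A \emph{prism algebra} is a covariant functor $\Delta^{\bb}\mapsto A^{\bb}$, from prisms and
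face inclusions to commutative $\F$-algebras in which every element equals its square,
together with ideals $I^{\bb}_\ell\subset A^{\bb}$, for $1\leq\ell\leq n$, preserved by the face
inclusions.
\end{definition}

Set $A^r=\bigoplus_{b_0+\cdots+b_n=r}A^{\bb}$ and denote by $x^{\bb}$ the components of
$x\in A^*$. If $F$ is a face of $\Delta^{\bb}$, of type $\ba$, let $x\langle F\rangle\in A^{\bb}$
be the image of $x^{\ba}$. The differential of $A^*$ is
$(\delta x)^{\bb}=\sum_F x\langle F\rangle$, where $F$ ranges over the faces of codimension one.
The \emph{perverse degree} of $x$ is $\|x\|=(\|x\|_1,\dots,\|x\|_n)$, where
$$\|x\|_\ell=\sup\{\,b_{n-\ell+1}+\cdots+b_n\mid x^{\bb}\notin I^{\bb}_\ell\,\},
\qquad \sup\emptyset=-\infty.$$
Clearly $\|x+x'\|\leq\max(\|x\|,\|x'\|)$.

\begin{definition}
A \emph{loose perversity} is a map $\ov p\colon\N\to\Z$ with $\ov p(0)=0$. A cochain $x$ is
\emph{$\ov p$-admissible} if $\|x\|_\ell\leq\ov p(\ell)$ for $1\leq \ell\leq n$. The cochains
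$x$ such that $x$ and $\delta x$ are $\ov p$-admissible form a complex $A^*_{\ov p}$, whose
cohomology is denoted $H^*_{\ov p}(A)$.
\end{definition}

Thus $H^*_{\ov p}(A)$ consists of the admissible cocycles, modulo those which have an
admissible primitive. For $\ov p\leq\ov q$, the inclusion induces a map
$H^*_{\ov p}(A)\to H^*_{\ov q}(A)$, which we omit from the notation.

\begin{example}[\emph{Blown-up cochains}, \cite{CSTmem,CST}]\label{ex:blowup}
Consider the category of joins $\Delta^{j_0}\ast\cdots\ast\Delta^{j_n}$ of possibly empty
simplices, with the joins of face inclusions as maps. A \emph{filtered face set} $K$ is a
presheaf of sets on this category. The main example is given by the singular simplices
$\sigma$ of a filtered space $X$ such that
$\sigma^{-1}X_a=\Delta^{j_0}\ast\cdots\ast\Delta^{j_a}$ for all $a$.

A simplex $\sigma$ of $K$ is \emph{regular} if $\Delta^{j_n}\neq\emptyset$. Its blow-up is the prism
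$$\widetilde\Delta_\sigma=\mathrm c\Delta^{j_0}\times\cdots\times\mathrm c\Delta^{j_{n-1}}
\times\Delta^{j_n},$$
where the apex is the last vertex of each cone. An element $x$ of the blown-up complex
$\tN^*(K)$ is a family of cochains $x_\sigma\in N^*(\widetilde\Delta_\sigma)$, indexed by the
regular simplices and compatible with restriction to regular faces. Say that a face $F$ of
$\widetilde\Delta_\sigma$ is an \emph{$\ell$-face} if $F_{n-\ell}$ does not contain the apex.
The $\ell$-perverse degree of $x$ is the supremum of $\dim F_{n-\ell+1}+\cdots+\dim F_n$ over all
$\sigma$ and all $\ell$-faces $F$ with $x_\sigma(F)\neq0$.

Let $A^{\bb}$ consist of the families supported on the faces of type $\bb$, multiplied
pointwise. A face inclusion $\Delta^{\ba}\to\Delta^{\bb}$ sends $x\in A^{\ba}$ to the family whose
value on $F$ is the value of $x$ on the corresponding face of $F$. Let $I_\ell^{\bb}$ consist of
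the families vanishing on the $\ell$-faces. Any face of an $\ell$-face is an $\ell$-face, so this
is a prism algebra, natural in $K$. By construction $A^*=\tN^*(K)$, with the same perverse
degree. Therefore $H^*_{\ov p}(A)$ is the group denoted $H^*_{\TW,\ov p}(K)$ in \cite{CST}.
\end{example}

%%%%%%%%%%%%%%%%%%%%
\section{Cochain operations and perverse degree}\label{sec:operations}

We first recall from \cite{BF} the action of the Barratt--Eccles operad $\cE$ on cochains.

Let $E\Sigma_k$ be the simplicial set whose $d$-simplices are the sequences
$\theta=(w_0,\dots,w_d)$ of total orders on $\{1,\dots,k\}$. Then $\cE(k)=N_*(E\Sigma_k)$, and
composition is the shuffle map followed by the substitution of orders. Let $e_d\in\cE(2)$ be the
alternating $d$-simplex which starts with $1<2$, and let $e_d=0$ for $d<0$. In an
$\cE$-algebra, we set $x\cup_dy=e_d(x,y)$ and $\cup=\cup_0$, so that
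\begin{equation}\label{eq:leibniz}
\delta(x\cup_dy)=\delta x\cup_dy+x\cup_d\delta y+x\cup_{d-1}y+y\cup_{d-1}x.
\end{equation}
For $S\subset\{1,\dots,k\}$, the \emph{variation} $\var_S(\theta)$ is the number of indices $m$
such that $w_{m-1}$ and $w_m$ induce different orders on $S$.

Fix a nondegenerate $\theta=(w_0,\dots,w_d)$ and $b\in\N$. A \emph{state} is a triple $(v,m,Z)$
with $0\leq v\leq b$, $0\leq m\leq d$ and $Z\subsetneq\{1,\dots,k\}$. Its \emph{active letter} is
the smallest element outside $Z$ for the order $w_m$. A \emph{run} is a sequence of states
leading from $(0,0,\emptyset)$ to a state with $v=b$, $m=d$ and $\#Z=k-1$, such that
\begin{itemize}
\item each step adds $1$ to $v$, or adds $1$ to $m$, or puts the active letter in $Z$;
\item no letter is active twice with the same value of $v$.
\end{itemize}
A run determines faces $F^1,\dots,F^k$ of $\Delta^b$: the vertices of $F^j$ are the values of $v$
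at the states where $j$ is active. Berger and Fresse \cite[\S1.3 and \S2]{BF} prove that
\begin{equation}\label{eq:BF}
\theta(x_1,\dots,x_k)(\Delta^b)=\sum_{\text{runs}}x_1(F^1)\cdots x_k(F^k)
\end{equation}
defines a natural $\cE$-algebra structure on normalized cochains. In their terms, the last two
kinds of steps describe a term of the table reduction of $\theta$, and the first kind describes an
interval cut.

The operad acts on tensor products through its Alexander--Whitney diagonal \cite[\S1.1]{BF}. So
\eqref{eq:BF} holds on a prism $\Delta^{\bb}$, with the following meaning for a run: cut $\theta$
into consecutive pieces $\theta_0,\dots,\theta_n$, each beginning with the last order of the
previous one, and choose a run for $\theta_a$ on each factor $\Delta^{b_a}$. For a prism algebra
$A$, we now set
\begin{equation}\label{eq:action}
\theta(x_1,\dots,x_k)^{\bb}=\sum_{\text{runs}}x_1\langle F^1\rangle\cdots x_k\langle F^k\rangle.
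\end{equation}
This makes $A^*$ an $\cE$-algebra. Indeed, $x\mapsto(F\mapsto x\langle F\rangle)$ embeds $A^*$ in
the $\cE$-algebra $\prod_{\bb}N^*(\Delta^{\bb})\otimes A^{\bb}$ and commutes with the differential
and the operations. In Example~\ref{ex:blowup}, the products $\cup_d$ so obtained are those of
\cite{CST}.

\begin{proposition}\label{prop:estimate}
Let $x_1,\dots,x_k$ be homogeneous cochains of a prism algebra, $\theta$ a simplex of $E\Sigma_k$
and $y=\theta(x_1,\dots,x_k)$. For every nonempty $S\subset\{1,\dots,k\}$, we have
\begin{equation}\label{eq:estimate}
\|y\|\leq |y|+\var_S(\theta)-\sum_{j\in S}\bigl(|x_j|-\|x_j\|\bigr).
\end{equation}
In particular, taking for $S$ the whole set or a singleton,
$$\mathrm{(a)}\quad\|y\|\leq\|x_1\|+\cdots+\|x_k\|,\qquad\qquad
\mathrm{(b)}\quad\|y\|\leq\|x_j\|+|y|-|x_j|.$$
\end{proposition}

\begin{proof}
We claim that every run on a simplex $\Delta^b$ satisfies
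\begin{equation}\label{eq:count}
\sum_{j\in S}\dim F^j\leq b+\var_S(\theta).
\end{equation}
To each state whose active letter is in $S$, attach the integer
$v+\var_S(w_0,\dots,w_m)+\#(Z\cap S)$, which lies between $0$ and $b+\var_S(\theta)+\#S-1$. None of
the three summands decreases along the run. So two such states with the same integer have the same
$v$, the same order on $S$ and the same set $Z\cap S$. They then have the same active letter, and
therefore coincide. There are $\sum_{j\in S}(\dim F^j+1)$ such states, and \eqref{eq:count} follows.

Fix $\ell$ and write $h(F)=\dim F_0+\cdots+\dim F_{n-\ell}$. Suppose that
$y^{\bb}\notin I^{\bb}_\ell$. Then some term of \eqref{eq:action} has no factor in the ideal
$I_\ell^{\bb}$, and for this term $|x_j|-\|x_j\|_\ell\leq h(F^j)$ for all $j$. The variations of the
pieces $\theta_a$ add up to that of $\theta$. Summing \eqref{eq:count} over the factors
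$0,\dots,n-\ell$, we get
$$\sum_{j\in S}\bigl(|x_j|-\|x_j\|_\ell\bigr)\leq h(\Delta^{\bb})+\var_S(\theta).$$
Since $b_{n-\ell+1}+\cdots+b_n=|y|-h(\Delta^{\bb})$, this is \eqref{eq:estimate}.
\end{proof}

\begin{remark}
The lifting of the squares uses only (a) and (b), and these do not depend on the description by
runs. In these two cases, \eqref{eq:count} says that $\theta$ lowers degrees by $d$, and that a face
of $\Delta^b$ has dimension at most $b$. The pairs $S$ serve only for the Cartan and Adem relations.
\end{remark}

By (a) and \eqref{eq:leibniz}, the product $\cup_d$ sends $A_{\ov p}^*\otimes A^*_{\ov q}$ to
$A^*_{\ov p+\ov q}$. In particular, there is a cup product
$H^*_{\ov p}(A)\otimes H^*_{\ov q}(A)\to H^*_{\ov p+\ov q}(A)$.

%%%%%%%%%%%%%%%%%%%%
\section{Perverse squares and their relations}\label{sec:squares}

For the prism algebra of a filtered face set, the next statement is the main theorem of
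\cite[Section~3]{CST}.

\begin{theorem}\label{thm:squares}
Let $A$ be a prism algebra and let $\ov p$, $\ov q$ be loose perversities. For $i\geq0$, the formula
$\sq^i[x]=[x\cup_{r-i}x]$ defines natural homomorphisms
$$\sq^i\colon H^r_{\ov p}(A)\to H^{r+i}_{\cL(\ov p,i)}(A),\qquad
\cL(\ov p,i)=\min(2\ov p,\ov p+i),$$
with the following properties.
\begin{enumerate}[\rm(1)]
\item The same formula gives $0$ if $i<0$ or $i>r$. Moreover, $\sq^0=\mathrm{id}$ and
$\sq^r[x]=[x]^2$.
\item For $[x]\in H^*_{\ov p}(A)$ and $[y]\in H^*_{\ov q}(A)$, the \emph{Cartan formula}
$$\sq^i([x]\cup[y])=\sum_{i_1+i_2=i}\sq^{i_1}[x]\cup\sq^{i_2}[y]$$
holds in perversity $\min(2\ov p+2\ov q,\ \ov p+\ov q+i)$.
\item If $i<2j$, then $\sq^i\sq^j$ sends $H^*_{\ov p}(A)$ to $H^{*+i+j}_{\ov u}(A)$, where
$\ov u=\min(4\ov p,\ 2\ov p+i,\ \ov p+i+j)$, and the \emph{Adem relation}
$$\sq^i\sq^j=\sum_{0\leq k\leq i/2}\binom{j-k-1}{i-2k}\sq^{i+j-k}\sq^k$$
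holds in perversity $\ov u$.
\end{enumerate}
\end{theorem}

For (3), we need to know where the classical Adem relation takes place inside
$B\Sigma_4=E\Sigma_4/\Sigma_4$. Let $B_m\subset B\Sigma_4$ be the simplicial subset formed by the
orbits of the simplices $\theta$ such that $\var_S(\theta)\leq m$ for at least one pair $S$. The
composite $e_a(e_b,e_b)\in\cE(4)$ defines a cycle $\xi_{a,b}$ of $B\Sigma_4$, which is zero if $a$ or
$b$ is negative. It lies in $B_{\min(a,b)}$, as the pairs $\{1,3\}$ and $\{1,2\}$ show. For
$m\in\Z$, the symbol $\binom mk$ is the coefficient of $t^k$ in $(1+t)^m$.

\begin{lemma}\label{lem:adem}
For all integers $M$ and $c\geq0$, the cycle
$$R=\xi_{M-2c,\,c}+\sum_{a+2b=M,\ a\leq c}\binom{b-c-1}{c-a}\,\xi_{a,b}$$
is a boundary in $B_{c+1}$.
\end{lemma}

The lemma does not involve perversities. We prove it after the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
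\emph{The squares.} Let $x$ and $x'$ be $\ov p$-admissible cocycles of degree $r$, let
$z\in A^{r-1}_{\ov p}$, and set $d=r-i$. The cocycle $x\cup_dx$ is $\cL(\ov p,i)$-admissible by (a)
and (b) of Proposition~\ref{prop:estimate}. Formula \eqref{eq:leibniz} gives
\begin{align*}
(x+x')\cup_d(x+x')&=x\cup_dx+x'\cup_dx'+\delta(x\cup_{d+1}x'),\\
\delta z\cup_d\delta z&=\delta(z\cup_d\delta z+z\cup_{d-1}z).
\end{align*}
Each product in these two primitives has degree $r+i-1$, and its arguments are $\ov p$-admissible of
degree at least $r-1$. By (a) and (b) again, the primitives are $\cL(\ov p,i)$-admissible. So $\sq^i$
is well defined and additive. It is natural because \eqref{eq:action} is.

\smallskip
\emph{Property} (1). The cases $i\geq r$ hold by definition. If $i<0$, then $x\cup_{r-i}x=0$, since a
prism of dimension less than $r$ has no face of dimension $r$. If $i=0$, only the runs with
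$F^1=F^2=\Delta^{\bb}$ contribute to $(x\cup_rx)^{\bb}$. There is exactly one: the piece $\theta_a$
must have dimension $b_a$, and on $\Delta^{b_a}$ the run must add $1$ to $m$ and to $v$ alternately,
and enlarge $Z$ at the last step. Hence $(x\cup_rx)^{\bb}=(x^{\bb})^2=x^{\bb}$. Note that
$A^*_{\cL(\ov p,0)}=A^*_{\ov p}$, because all negative values of a perversity impose the same
condition.

\smallskip
\emph{Property} (2). Let $C\subset\cE(4)$ be spanned by the simplices all of whose orders satisfy
$1<2$ and $3<4$. This complex is acyclic, being a cone on any of its vertices, and $\Sigma_2$ acts on
it by $(13)(24)$. Write $\sum\theta'\otimes\theta''$ for the Alexander--Whitney diagonal of
$\theta\in\cE(2)$. Composition in $\cE$ gives two equivariant, augmented chain maps
$\varphi,\psi\colon\cE(2)\to C$, with
\begin{align*}
\varphi(\theta)(x_1,x_2,x_3,x_4)&=\theta(x_1\cup x_2,\ x_3\cup x_4),\\
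\psi(\theta)(x_1,x_2,x_3,x_4)&=\textstyle\sum\theta'(x_1,x_3)\cup\theta''(x_2,x_4).
\end{align*}
As $\cE(2)$ is $\Sigma_2$-free, they are joined by an equivariant homotopy $\eta\colon\cE(2)\to C$.

Let $x$ and $y$ be admissible cocycles, set $d=|x|+|y|-i$, and evaluate on $(x,y,x,y)$. Then
$\varphi(e_d)$ and $\psi(e_d)$ give the two sides of the Cartan formula, and $\eta(\partial e_d)$ gives
zero by equivariance. So the two sides differ by the coboundary of $z=\eta(e_d)(x,y,x,y)$, which has
degree $|x|+|y|+i-1$. By (a), we have $\|z\|\leq2\ov p+2\ov q$. By \eqref{eq:estimate} for
$S=\{1,2\}$, whose variation vanishes on $C$, we have $\|z\|\leq\ov p+\ov q+i-1$.

\smallskip
\emph{Property} (3). We have
$$\cL(\cL(\ov p,j),i)=\min(4\ov p,\ 2\ov p+2j,\ 2\ov p+i,\ \ov p+i+j)=\ov u.$$
The same formula shows that $\cL(\cL(\ov p,k),i+j-k)\leq\ov u$ when $2k\leq i$. So both sides of the
relation are defined in perversity $\ov u$.

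Let $x$ be a $\ov p$-admissible cocycle of degree $r$. If $j>r$, every term vanishes by (1).
Otherwise, set $c=r-j$ and $M=3r-i-j$. Evaluation on $(x,x,x,x)$ is a chain map
$N_*(B\Sigma_4)\to A^{4r-*}$. For $(a,b)=(c-i+2k,\ r-k)$, it sends $\xi_{a,b}$ to
$(x\cup_bx)\cup_a(x\cup_bx)$, which represents $\sq^{i+j-k}\sq^k[x]$ and is zero if $k<0$. The
condition $a\leq c$ means $2k\leq i$, and $\binom{b-c-1}{c-a}=\binom{j-k-1}{i-2k}$. The value $k=j$
gives $\xi_{M-2c,c}$. So $R$ is sent to the difference of the two sides of the Adem relation.

By Lemma~\ref{lem:adem}, this difference is the coboundary of a sum of cochains
$z=\theta(x,x,x,x)$ of degree $r+i+j-1$, with $\var_S(\theta)\leq c+1$ for some pair $S$. By (a) and
(b), we have $\|z\|\leq4\ov p$ and $\|z\|\leq\ov p+i+j-1$. By \eqref{eq:estimate} for this pair,
$$\|z\|\leq(r+i+j-1)+(c+1)-2(r-\ov p)=2\ov p+i.$$
Thus the primitive is $\ov u$-admissible.
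\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:adem}]
Set $E=E\Sigma_2$ and $P=E/\Sigma_2$, so that $H^*(P\times P)=\F[s,t]$. Denote by $E_m$ and $P_m$ the
$m$-skeleta; they consist of the simplices of variation at most $m$. Let
$W=E\times_{\Sigma_2}(P\times P)$ and let $\nabla\colon P\times P\to W$ be the map
$(w,w')\mapsto(w;w',w')$. We use Steenrod's computation \cite[Chapters VII and VIII]{SE}: for
$\beta\in H^M(W)$,
\begin{equation}\label{eq:steenrod}
\nabla^*\beta=\sum_{a+2b=M}\langle\beta,e_a\times e_b\times e_b\rangle\,s^a(t^2+st)^b.
\end{equation}
Indeed, $H^*(W)$ is spanned by the products of $s^a$ with the external square of $t^b$, which are dual
to these cycles, and by transfers, which vanish on these cycles and under $\nabla^*$.

Substitution of orders gives a map $\gamma\colon W\to B\Sigma_4$ which sends $e_a\times e_b\times e_b$
to $\xi_{a,b}$. It sends the subspaces $W'_m=E\times_{\Sigma_2}(P_m\times P_m)$ and
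$W''_m=E_m\times_{\Sigma_2}(P\times P)$ into $B_m$.

Any class on $W'_{c+1}$ agrees on $W'_c$ with a class on $W$, and the same is true for $W''$. To see
this, compute with the complex $\cE(2)\otimes_{\Sigma_2}N_*(P)^{\otimes2}$, spanned by the
$e_a\otimes e_b\otimes e_{b'}$. It is a direct sum, over the unordered pairs $\{b,b'\}$, of complexes
with zero differential ($b=b'$) and of copies of $\cE(2)$ ($b\neq b'$). The space $W'_m$ corresponds to
some of the summands. The space $W''_m$ corresponds to the truncation $a\leq m$, which creates new
cohomology only at $a=m$, and this vanishes on $W''_{m-1}$.

Next, the maps $(w,w')\mapsto\gamma\nabla(w,w')$ and $(w,w')\mapsto\gamma\nabla(w',w)$, from
$P\times P_c$ to $B_c$, are homotopic. Label the four letters by $\{1,2\}^2$, and use $w$ to compare
first coordinates and $w'$ to compare second coordinates. The two maps are induced by the two
lexicographic orders so obtained, viewed as maps $E\times E\to E\Sigma_4$. A simplicial map to
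$E\Sigma_4$ is an arbitrary map on vertices, so these are joined by a unique homotopy, which is
$\Sigma_2\times\Sigma_2$-equivariant. Both orders restrict to $w'$ on the pair
$S=\{1\}\times\{1,2\}$. Hence, over $E\times E_c$, the homotopy stays among the simplices with
$\var_S\leq c$.

Now let $\alpha\in H^M(B_{c+1})$ and set $\alpha_{a,b}=\langle\alpha,\xi_{a,b}\rangle$. The pull-backs
of $\alpha$ by these two maps are equal, and both are computed by \eqref{eq:steenrod}. With sums over
$a+2b=M$, we obtain
$$\sum_{b\leq c}\alpha_{a,b}\,s^a(t^2+st)^b\equiv\sum_{a\leq c}\alpha_{a,b}\,t^a(s^2+st)^b
\pmod{t^{c+1}}.$$
Put $s=1$, multiply by $(1+t)^{-c-1}$ and take the coefficient of $t^c$. On the left, $\alpha_{a,b}$
gets the factor $\binom{b-c-1}{c-b}=\pm\binom{2(c-b)}{c-b}$, which is odd only for $b=c$. On the right,
it gets the factor $\binom{b-c-1}{c-a}$. Thus $\langle\alpha,R\rangle=0$ for every $\alpha$, and $R$ is
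a boundary in $B_{c+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Deligne's sheaf and Goresky's squares}\label{sec:deligne}

Let $X$ be an $n$-dimensional topological pseudomanifold. We use only its filtration by closed
subsets $\emptyset=X_{-1}\subset X_0\subset\cdots\subset X_n=X$. Set $U_\ell=X\setminus X_{n-\ell}$ and
let $\iota_\ell\colon U_\ell\to U_{\ell+1}$ be the inclusion. For a nondecreasing loose perversity
$\ov q$, Deligne's sheaf \cite{GM2} is
$$\cP_{\ov q}=\tau_{\leq\ov q(n)}R\iota_{n*}\cdots\tau_{\leq\ov q(1)}R\iota_{1*}\F.$$
If $\ov p$ is nondecreasing, so are $2\ov p$ and $\cL(\ov p,i)$.

Let $\ov q\geq2\ov p$, and let $\cF$ and $\cG$ be complexes of sheaves representing $\cP_{\ov p}$ and
$\cP_{\ov q}$. Call \emph{cup system} a family of maps $\cup_d\colon\cF\otimes\cF\to\cG$, of degree $-d$
and zero for $d<0$, which satisfies \eqref{eq:leibniz} and such that $\cup_0$ induces the product of
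$\F$ over $U_1$. For Goresky--MacPherson perversities, Goresky \cite[\S3]{Gor} constructs a cup system
on injective resolutions and defines $\sq^i_G[x]=[x\cup_{r-i}x]$ for a global cocycle $x$ of
degree~$r$.

\begin{theorem}\label{thm:deligne}
For any nondecreasing loose perversity $\ov p$, there are homomorphisms
$$\sq^i\colon H^r(X;\cP_{\ov p})\to H^{r+i}(X;\cP_{\cL(\ov p,i)})$$
with properties {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem~\ref{thm:squares}. Whenever Goresky's square
$\sq^i_G\colon H^r(X;\cP_{\ov p})\to H^{r+i}(X;\cP_{\ov q})$ is defined, it is the composite of $\sq^i$
with the canonical map.
\end{theorem}

This is the conjecture of Goresky and Pardon. It follows from Theorem~\ref{thm:squares} and two lemmas.

Let $G^\bullet$ be Godement's cosimplicial resolution \cite[Appendice]{God}. Thus $G^b$ is the
$(b+1)$-st iterate of the functor sending $\cF$ to the sheaf $V\mapsto\prod_{v\in V}\cF_v$. It is exact,
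its values are flabby, and it preserves commutative algebras in which every element equals its square.
For a complex $\cF$ in nonnegative degrees, the map from $\cF$ to the total complex $G^*\cF$ is a
quasi-isomorphism. With the coface maps, and with all ideals $I_\ell$ equal to zero,
$$\cA^{\bb}=G^{b_0}\iota_{n*}G^{b_1}\cdots\iota_{2*}G^{b_{n-1}}\iota_{1*}G^{b_n}\F$$
is a sheaf of prism algebras on $X$.

\begin{lemma}\label{lem:godement}
For any nondecreasing loose perversity $\ov q$, we have
$$\cA^*_{\ov q}=G^*\tau_{\leq\ov q(n)}\iota_{n*}G^*\cdots\tau_{\leq\ov q(1)}\iota_{1*}G^*\F.$$
In particular, $\cA^*_{\ov q}$ is a complex of flabby sheaves representing $\cP_{\ov q}$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. Write $\cA^*=G^*\iota_{n*}\cB^*$, where
$\cB$ is the analogous sheaf on $U_n$. Write $\delta=\delta'+\delta''$, where $\delta'$ raises $b_0$ and
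$\delta''$ comes from $\cB^*$. Since $\delta'$ raises no perverse degree, a section $x$ lies in
$\cA^*_{\ov q}$ exactly when $x$ and $\delta''x$ are admissible. This is the vanishing of certain
components of $x$ and $\delta''x$, and the functors $G^b$ and $\iota_{n*}$ preserve kernels. So the
conditions for $\ell<n$ cut out $G^*\iota_{n*}\cB^*_{\ov q}$. The condition for $\ell=n$ says that $x$ and
$\delta''x$ have no component of degree greater than $\ov q(n)$ in $\cB^*$. It therefore cuts out
$G^*\tau_{\leq\ov q(n)}\iota_{n*}\cB^*_{\ov q}$. The last assertion holds because $\iota_{\ell*}G^*$
computes $R\iota_{\ell*}$.
\end{proof}

The second lemma is Goresky's uniqueness statement \cite[Proposition~3.6]{Gor}. We include a proof.

\begin{lemma}\label{lem:unique}
All cup systems induce the same maps $H^r(X;\cP_{\ov p})\to H^{r+i}(X;\cP_{\ov q})$.
\end{lemma}

\begin{proof}
Set $D(\cF)=\cE(2)\otimes_{\Sigma_2}(\cF\otimes\cF)$, with $\cE(2)$ in nonpositive degrees. Since $\cE(2)$
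is $\Sigma_2$-free, $D$ preserves quasi-isomorphisms. A cup system is a chain map $D(\cF)\to\cG$, so it
gives a morphism $\mu\colon D(\cP_{\ov p})\to\cP_{\ov q}$ of the derived category. The square of a class
$x\colon\F[-r]\to\cP_{\ov p}$ is the composite
$$\F[-r-i]\xrightarrow{\ e_{r-i}\ }D(\F[-r])\xrightarrow{\ D(x)\ }D(\cP_{\ov p})
\xrightarrow{\ \mu\ }\cP_{\ov q}.$$
It remains to see that $\mu$ is unique. Over $U_{\ell+1}$, the cohomology sheaves of $\cP_{\ov p}$ vanish
above degree $\ov p(\ell)$, so those of $D(\cP_{\ov p})$ vanish above degree
$2\ov p(\ell)\leq\ov q(\ell)$. As
$\cP_{\ov q}|_{U_{\ell+1}}=\tau_{\leq\ov q(\ell)}R\iota_{\ell*}(\cP_{\ov q}|_{U_\ell})$, adjunction shows
that restriction is a bijection
$$\Hom_{U_{\ell+1}}(D(\cP_{\ov p}),\cP_{\ov q})\cong\Hom_{U_\ell}(D(\cP_{\ov p}),\cP_{\ov q}).$$
Over $U_1$, the source $D(\F)$ lies in nonpositive degrees and the target is $\F$. There $\mu$ is
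determined by its effect on $\cH^0$, which is prescribed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deligne}]
Let $A=\Gamma(X,\cA)$. By Lemma~\ref{lem:godement}, we have $H^*_{\ov q}(A)=H^*(X;\cP_{\ov q})$ for every
nondecreasing $\ov q$, and the inclusions induce the canonical maps. Theorem~\ref{thm:squares} gives the
squares and their properties. For $\ov q\geq2\ov p$, the products
$\cup_d\colon\cA^*_{\ov p}\otimes\cA^*_{\ov p}\to\cA^*_{\ov q}$ form a cup system, since $1\cup1=1$. By
Lemma~\ref{lem:unique}, they induce $\sq_G^i$.
\end{proof}

\begin{remark}
Blown-up cochains play no role in Theorem~\ref{thm:deligne}, but the comparison theorem of
\cite[Section~4]{CST} can be recovered in the same way. By \cite[Section~2]{CSTsheaf}, the sheafification
of $V\mapsto\tN^*_{\ov q}(V)$ represents $\cP_{\ov q}$, and the canonical map from $H^*_{\TW,\ov q}(X)$ to
its hypercohomology is an isomorphism. The products $\cup_d$ sheafify to a cup system. So, by
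Lemma~\ref{lem:unique}, the squares that Theorem~\ref{thm:squares} gives on $H^*_{\TW,\ov p}(X)$ also lift
those of Goresky.
\end{remark}

\end{document}
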